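\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[A spectral criterion for clique packings]{A spectral criterion for clique packings\\ in dense and randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If an $n$-vertex graph has a fractional $K_r$-decomposition, then its least eigenvalue is at least $-n/(r-1)$. We prove that for large $r$ this classical condition is asymptotically sufficient, among graphs of minimum degree $(1-O(1/r))n$ in which every set of at least $n/r$ vertices is almost complete.

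In particular, the extension of Nash-Williams' conjecture to larger cliques, which is false in general, holds asymptotically in its fractional form for these locally dense graphs. We also determine, for every $0<d<1$ and asymptotically in $r$, the threshold for near-perfect $K_r$-packings in randomly perturbed $dn$-regular graphs. It is $1-(1+o(1))/(r\min\{d,1-d\})$. The main new tool is a way of cancelling the correlations of a random greedy clique.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$K_r$-packing} of an $n$-vertex graph $G$ is a family of edge-disjoint copies of $K_r$. It is a \emph{$K_r$-decomposition} if it covers every edge, and it is \emph{near-perfect} if it misses only $o(n^2)$ edges. A \emph{fractional $K_r$-decomposition} gives non-negative weights to the copies of $K_r$ so that each edge receives total weight one. Call $G$ \emph{$K_r$-divisible} if $\binom r2$ divides $e(G)$ and $r-1$ divides every degree. Much of extremal design theory grew out of the following statement, whose case $r=3$ is due to Nash-Williams.

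\begin{conjecture}[Folklore]\label{conj:folk}
Every sufficiently large $K_r$-divisible graph $G$ with $\delta(G)\ge(1-\frac1{r+1})n$ has a $K_r$-decomposition.
\end{conjecture}

Glock, K\"uhn, Lo, Montgomery and Osthus~\cite{GKLMO} showed that the minimum degree thresholds for exact and fractional $K_r$-decompositions agree asymptotically. Delcourt and Postle~\cite{DP} recently proved Conjecture~\ref{conj:folk} for $r=3$. For every $r\ge4$ it was disproved by Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP}. Their examples show that when $c>2\sqrt2-2$ and $r$ is large, minimum degree $(1-c/r)n$ does not even force a fractional decomposition. In the positive direction, Montgomery~\cite{Mon} proved that $c=1/100$ suffices. This leaves the question of what prevents a decomposition when the minimum degree is $(1-\Theta(1/r))n$.

The same question appears in the randomly perturbed model of Bohman, Frieze and Martin~\cite{BFM}. Let $p_{d,r}$ be the infimum of those $p$ for which, for every sequence of $dn$-regular graphs $G_d$, the union $G_d\cup G(n,p)$ has a near-perfect $K_r$-packing with high probability. Cheng, Liu, Wang and Yan~\cite{CLWY} proved that $p_{d,3}=2d/(1+2d)$ for $d\le1/2$, and reduced the range $d>1/2$ to Nash-Williams' conjecture. They raised the problem of finding the extremal constructions for larger cliques.

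We show that a single eigenvalue governs a large part of both problems. Write $A_G$ for the adjacency matrix of $G$, and put
\[
\lambda(G):=\max\Big\{-f^{\top}A_Gf:\ \sum_x f_x=0,\ \sum_x f_x^2=1\Big\}.
\]
For a regular graph this is the absolute value of the least eigenvalue. A classical argument, in the spirit of Hoffman's bound, shows that a graph with a fractional $K_r$-decomposition has $\lambda(G)\le n/(r-1)$; see for example~\cite{KM}. Say that $G$ is \emph{$(r,\eta)$-dense} if every set $S$ of at least $n/r$ vertices spans at least $(1-\eta)|S|^2/2$ edges. Our main result is an asymptotic converse for such graphs.

\begin{theorem}\label{thm:main}
For all $\Lambda\ge1$ and $0<\varepsilon<1$ there is $\eta>0$ such that the following holds for every $r\ge1/\eta$. Let $G$ be an $(r,\eta)$-dense graph on $n$ vertices with
\[
\delta(G)\ge\Big(1-\frac{\Lambda}{r}\Big)n\qquad\text{and}\qquad \lambda(G)\le(1-\varepsilon)\frac nr .
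\]
Then $G$ has a fractional $K_r$-decomposition.
\end{theorem}

The constant $\Lambda$ is arbitrary, so the theorem applies below the Tur\'an density of $K_r$. Two special cases are worth stating. The first recovers the constant predicted by Conjecture~\ref{conj:folk}. The second has no local hypothesis, and contains Montgomery's theorem for large $r$ apart from the value of the constant.

\begin{corollary}\label{cor:degree}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $0<\varepsilon<1$ there is $\eta>0$ such that, for $r\ge1/\eta$, every $(r,\eta)$-dense graph with $\delta(G)\ge(1-\frac{1-\varepsilon}{r})n$ has a fractional $K_r$-decomposition.
\item For every $\Lambda\ge1$ there is $c>0$ such that, for $r\ge1/c$, every graph with $\delta(G)\ge(1-\Lambda/r)n$ and $\lambda(G)\le cn/r$ has a fractional $K_r$-decomposition.
\end{enumerate}
\end{corollary}

In a randomly perturbed graph, the random edges supply the local density. We can therefore locate the threshold for each starting graph separately, whether or not it is regular.

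\begin{theorem}\label{thm:perturbed}
For all $\Lambda\ge1$ and $0<\varepsilon<1$ there is $C_0$ with the following property. Fix $0<\ell\le1$, $r\ge C_0/\ell$ and $p\in[0,1]$. Let $G_0$ be an $n$-vertex graph with $\delta(G_0)\ge(1-\Lambda\ell)n$, and let $G=G_0\cup G(n,p)$. Then with high probability:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\lambda(G_0)\le\ell n$ and $p\ge1-\frac{1-\varepsilon}{r\ell}$, then $G$ has a near-perfect $K_r$-packing;
\item if $\lambda(G_0)\ge\ell n$ and $p\le1-\frac{1+\varepsilon}{r\ell}$, then every $K_r$-packing of $G$ misses $\Omega(n^2)$ edges.
\end{enumerate}
\end{theorem}

Taking $\Lambda=1/\ell$ makes the degree condition empty. For regular graphs we obtain an asymptotic answer to the problem from~\cite{CLWY}, on both sides of $d=1/2$.

\begin{corollary}\label{cor:pd}
For every $0<d<1$, as $r\to\infty$,
\[
p_{d,r}=1-\frac{1+o(1)}{r\min\{d,1-d\}} .
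\]
For $d\ge1/2$ this remains true when $d$ depends on $r$, provided that $(1-d)r\to\infty$.
\end{corollary}

The next proposition shows that the spectral condition in Theorem~\ref{thm:main} is asymptotically best possible, and that local density cannot be omitted. Its second part is a variant of the construction in~\cite{DHLP}.

\begin{proposition}\label{prop:lower}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lambda(G)>n/(r-1)$, then $G$ has no fractional $K_r$-decomposition, and every $K_r$-packing misses at least $\frac12(\lambda(G)-\frac n{r-1})^2$ edges.
\item For all integers $k\ge1$ and $r\ge2k+1$, there are arbitrarily large $(r,1/k)$-dense graphs with $\delta(G)\ge(1-\frac{1-1/(8k)}{r})n$ and no fractional $K_r$-decomposition.
\end{enumerate}
\end{proposition}

Let us outline the proof of Theorem~\ref{thm:main}. We seek a random clique of order at least $r$ that contains every edge with the same probability. This is a discrete form of the realizability problem for point processes~\cite{KLS}. In that setting, Torquato and Stillinger~\cite{TS} proposed that positivity conditions should become sufficient in high dimensions.

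Local density allows a random greedy process, in the style of~\cite{AKS,Rodl}, to produce a large enough clique. However, vertices with common non-neighbours are correlated. Typically each correlation is tiny, but their total effect is comparable to that of the missing edges. We remove them by deleting vertices with probabilities that respond linearly to the fluctuations of the clique. We deliberately overcorrect, and then restore the lost variance with an independent Gaussian field. The spectral hypothesis guarantees that this field exists (Lemma~\ref{lem:key}). A random matching removes the small remaining error. The plan of finding a nearly uniform random clique and correcting it through matchings goes back to Montgomery~\cite{Mon}. Farkas' lemma was used for decomposition problems in~\cite{Gar,DP}.

Section~\ref{sec:toolkit} sets up the tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the remaining statements in Section~\ref{sec:low}. Section~\ref{sec:concluding} records what is left open.

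\section{Toolkit}\label{sec:toolkit}

We need an algebraic lemma for cancelling correlations (Lemma~\ref{lem:key}), estimates for locally defined random sets (Lemma~\ref{lem:local}), and a one-sided test for fractional decompositions (Lemma~\ref{lem:signs}).

\subsection{Cancelling correlations}
Let $V$ be a finite set, give each of its elements mass $\rho>0$, and write $\int f(x)\,dx:=\rho\sum_{x\in V}f(x)$. Until the end of Section~\ref{sec:main}, all objects belong to a sequence along which $\rho\to0$. Asymptotic notation refers to this sequence and is uniform over all choices of vertices.

A \emph{kernel} is a function $M:V\times V\to\mathbb R$. Kernels act on $L^2(V)$ and are multiplied by the rule $(MN)(x,y)=\int M(x,z)N(z,y)\,dz$. The identity is $I(x,y)=\one_{x=y}/\rho$. We write $M\succeq0$ if $M$ is symmetric and positive semidefinite. Put $|M|_\infty:=\max_{x,y}|M(x,y)|$ and
\[
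\|M\|:=\max\Big\{\max_x\int|M(x,y)|\,dy,\ \max_y\int|M(x,y)|\,dx\Big\}.
\]
Every eigenvalue of $M$ has modulus at most $\|M\|$, and
\begin{equation}\label{eq:norms}
\|MN\|\le\|M\|\|N\|,\qquad |MN|_\infty\le\min\big\{\|M\||N|_\infty,\ |M|_\infty\|N\|\big\}.
\end{equation}
We call a kernel $M$
\begin{itemize}
\item \emph{bounded} if $\|M\|=O(1)$ and $|M|_\infty=O(1)$;
\item \emph{flat} if $\|M\|=O(1)$ and $|M|_\infty=o(1)$;
\item \emph{negligible} if $\|M\|=o(1)$;
\item \emph{thin} if it is the sum of a flat kernel and a bounded negligible kernel.
\end{itemize}
By \eqref{eq:norms}, the product of a bounded kernel and a thin kernel, in either order, is flat.

In the following lemma, $C$ will be the covariance that we have and $T$ the covariance that we want.

\begin{lemma}\label{lem:key}
Fix $0<\gamma<1$. Let $H,X,X'$ be symmetric kernels such that $H$ is bounded and $H^2,X,X'$ are thin. Suppose that
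\[
C:=I-H+X\succeq0\qquad\text{and}\qquad T:=I-H+X'\succeq\gamma I .
\]
Then there are flat kernels $B$ and $F$, with $F\succeq0$, such that $(I+B)C(I+B)^{\top}+F-T$ is negligible.
\end{lemma}

\begin{proof}
Fix a constant $b>1$ with $\|C\|,\|T\|\le b$. Let $\phi$ be a positive continuous function on a compact interval that contains $1$ in its interior, and suppose that $\phi$ is analytic near $1$. Let $P$ be its cubic Taylor polynomial at $1$. The function $(\phi(t)-P(t))/(t-1)^4$ is continuous, so it can be approximated uniformly from below by polynomials. Hence some polynomial lies between $0$ and $\phi$ on the interval and agrees with $\phi$ to third order at $1$.

Apply this to $\sqrt t$ on $[\gamma,b]$ and to $\min\{2,t^{-1/2}\}$ on $[0,b]$. We obtain fixed polynomials $f$ and $g$ with $f(1)=g(1)=1$ and $f'(1)=-g'(1)=1/2$, such that
\[
t-f(t)^2\ge0\ \text{ on }[\gamma,b],\qquad 1-tg(t)^2\ge0\ \text{ on }[0,b].
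\]
Both displayed polynomials are divisible by $(t-1)^4$. Set $Q:=f(T)g(C)$ and
\[
F:=T-QCQ^{\top}=\big(T-f(T)^2\big)+f(T)\big(I-Cg(C)^2\big)f(T).
\]
Both summands are positive semidefinite, so $F\succeq0$.

A product of two of the kernels $H,X,X'$ is thin, and a product of any fixed larger number of them is flat. Expanded in these kernels, $F$ contains only products with at least four factors. Thus $F$ is flat. Moreover, $Q-I$ is the sum of
\[
\tfrac12(T-I)-\tfrac12(C-I)=\tfrac12(X'-X)
\]
and a fixed linear combination of products with at least two factors. So $Q=I+B+B'$ with $B$ flat and $B'$ negligible. By \eqref{eq:norms}, dropping $B'$ changes $QCQ^{\top}$ by a negligible kernel.
\end{proof}

\subsection{Local random sets}
We start with a counting estimate that allows repeated vertices.

\begin{lemma}\label{lem:tree}
Let $M$ be a non-negative, symmetric, bounded kernel, and let $\mathcal T$ be a fixed rooted tree. Then
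\[
\sum_{\varphi}\rho^{|\operatorname{im}\varphi|-1}\prod_{ab\in E(\mathcal T)}M(\varphi(a),\varphi(b))=O(1),
\]
where the sum is over all maps $\varphi:V(\mathcal T)\to V$ that send the root to a given vertex.
\end{lemma}

\begin{proof}
There are $O(1)$ ways to specify which vertices of $\mathcal T$ have the same image. Fix one, identify those vertices, and choose a spanning tree of the resulting connected multigraph. Bound each factor outside this tree by $|M|_\infty$. Now sum over the images of the non-root vertices, one leaf at a time. Each sum, together with a factor $\rho$, contributes at most $\|M\|$.
\end{proof}

Let $L$ be a symmetric $\{0,1\}$-valued kernel with ones on the diagonal and $\|L\|=O(1)$. We say that $x$ and $y$ are \emph{linked} if $L(x,y)=1$. Walks and paths in this subsection use linked pairs.

Give the vertices independent random labels $\omega_v$, taking finitely many values. Call $v$ \emph{active} if $\omega_v\ne0$, assume that this has probability $O(\rho)$, and let $\Pi$ be the set of active vertices. For $A\subseteq V$, let $N_k(x,A)$ be the set of endpoints of walks $x,x_1,\dots,x_i$ with $1\le i\le k$ and $x_1,\dots,x_i\in A$. By repeating the last vertex we may always take $i=k$.

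A function of the labels is \emph{$k$-local at $x$} if its value does not change when all labels outside $N_k(x,\Pi)$ are set to $0$. Whenever $\Pi\subseteq A$, such a function is determined by the labels on $N_k(x,A)$. We write $\kappa$ for joint cumulants.

\begin{lemma}\label{lem:local}
Fix $k$ and put $\Sigma:=L^2+\dots+L^{2k}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x\ne y$, then two events that are $k$-local at $x$ and at $y$, respectively, have covariance $O(\rho+\Sigma(x,y))$.
\end{enumerate}
Suppose also that $U\subseteq\Pi$ is a random set for which each event $\{x\in U\}$ is $k$-local at $x$, and put $u_x:=\one_{x\in U}/\rho$.
\begin{enumerate}[label=\textup{(\roman*)},resume]
\item If $x$ and $y$ are not linked, then $\Cov(u_x,u_y)=O(\Sigma(x,y))$.
\item For $2\le j\le4$ and every $x_1$, we have $\int|\kappa(u_{x_1},\dots,u_{x_j})|\,dx_2\cdots dx_j=O(1)$.
\item If $U'$ is the set obtained after overwriting the labels of $O(1)$ given vertices with given values, then $\E|U\triangle U'|^4=O(1)$.
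\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tree} to the tree formed by $j$ paths of length $h$ with a common first vertex. For all fixed $h$ and $j$ this gives
\begin{equation}\label{eq:ball}
\E|N_h(x,\Pi)|^j=O(1),
\end{equation}
also after conditioning on the label of $x$. The same bound holds when $\Pi$ is replaced by the union of a fixed number of independent copies. If the labels on a set $A$ are overwritten, then locality gives $U\triangle U'\subseteq A\cup\bigcup_{a\in A}N_k(a,\Pi)$. This proves (iv).

For the other parts, let $j\ge2$ and let $\xi_i$ be $k$-local at $x_i$ for $1\le i\le j$. Take $j$ independent copies of the labelling. Let $\xi_i^{(a)}$ be the value of $\xi_i$ in copy $a$, and let $\Pi^*$ be the union of the $j$ active sets. With $\zeta$ a primitive $j$th root of unity, put $\tilde\xi_i:=\sum_{a=1}^j\zeta^a\xi_i^{(a)}$. The joint cumulant of any $h$ of the $\tilde\xi_i$ equals $\sum_a\zeta^{ah}$ times the corresponding cumulant of the $\xi_i$, so it vanishes for $1\le h<j$. Expanding the moment in cumulants gives the known formula (see~\cite{Good})
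\[
\E\prod_{i=1}^j\tilde\xi_i=j\,\kappa(\xi_1,\dots,\xi_j).
\]

Let $\mathcal C$ be the event that the intersection graph of the sets $N_k(x_i,\Pi^*)$ is connected. Condition on a value of $\Pi^*$ for which $\mathcal C$ fails. The sets then split into two families, of sizes $h$ and $j-h$ with $0<h<j$, whose unions are disjoint. At each vertex of the first union, shift the $j$ labels cyclically. This preserves the conditional distribution and multiplies $\prod_i\tilde\xi_i$ by $\zeta^{h}\ne1$. The conditional expectation is therefore zero, and so
\begin{equation}\label{eq:cumulant}
|\kappa(\xi_1,\dots,\xi_j)|\le\E\Big[\one_{\mathcal C}\prod_{i=1}^j\sum_{a=1}^j|\xi_i^{(a)}|\Big].
\end{equation}

The probability that distinct vertices $x,y$ are joined by a path of length between $2$ and $2k$, with all interior vertices in $\Pi^*$, is $O(\Sigma(x,y))$. This event is independent of the labels of $x$ and $y$. In (i), the event $\mathcal C$ requires such a path unless $x$ or $y$ belongs to $\Pi^*$. In (ii), the expression inside \eqref{eq:cumulant} is $O(\rho^{-2})$, and it vanishes unless $x,y\in\Pi^*$ and there is such a path. Both statements follow.

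In (iii), that expression is $O(\rho^{-j})$, and it vanishes unless $x_1\in\Pi^*$ and every $x_i$ lies in $N_{2kj}(x_1,\Pi^*)$. By \eqref{eq:ball}, the integral is at most
\[
O(\rho^{-1})\,\E\big[\one_{x_1\in\Pi^*}|N_{2kj}(x_1,\Pi^*)|^{j-1}\big]=O(1).\qedhere
\]
\end{proof}

We also use a standard covariance identity; see~\cite{Cha}. Order $V$, let $\omega'$ be an independent copy of $\omega$, and let $\omega^A$ be the labelling that equals $\omega'$ on $A$ and $\omega$ elsewhere. For any two functions $\xi,\xi'$ of the labels,
\begin{equation}\label{eq:covid}
\Cov(\xi,\xi')=\frac12\sum_{v\in V}\E\Big[\big(\xi(\omega)-\xi(\omega^{\{v\}})\big)\big(\xi'(\omega^{<v})-\xi'(\omega^{\le v})\big)\Big].
\end{equation}
To see this, telescope $\E[\xi(\omega)(\xi'(\omega)-\xi'(\omega'))]$, and symmetrize the term for $v$ by exchanging $\omega_v$ and $\omega'_v$.

\subsection{Random cliques, fractional decompositions and packings}
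It is enough to control each edge probability from one side, provided that the side can be prescribed.

\begin{lemma}\label{lem:signs}
Let $G$ be a graph and let $\sigma>0$. Suppose that for every $s:E(G)\to\{-1,1\}$ there is a random clique $S$ of $G$ such that
\begin{equation}\label{eq:signs}
s(e)\big(\Prob(e\subseteq S,\ |S|\ge r)-\sigma\big)\ge0\qquad\text{for all }e\in E(G).
\end{equation}
Then $G$ has a fractional $K_r$-decomposition.
\end{lemma}

\begin{proof}
If not, Farkas' lemma gives $w:E(G)\to\mathbb R$ with negative total and with non-negative sum on every copy of $K_r$. By averaging, $w$ has non-negative sum on every larger clique too. Let $s(e)=1$ exactly when $w(e)<0$. Then
\[
0\le\sum_e w(e)\,\Prob(e\subseteq S,\ |S|\ge r)\le\sigma\sum_ew(e)<0,
\]
a contradiction.
\end{proof}

The passage to packings uses the following consequence of the main result of~\cite{HR}.

\begin{theorem}[Haxell and R\"odl]\label{thm:HR}
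For every $r\ge3$ and $\alpha>0$, every sufficiently large $n$-vertex graph with a fractional $K_r$-decomposition has a $K_r$-packing that misses at most $\alpha n^2$ edges.
\end{theorem}

\section{Finding a fractional clique decomposition}\label{sec:main}

Fix $\Lambda$ and $\varepsilon$. Consider a sequence of triples $(G,r,\eta)$ that satisfy the hypotheses of Theorem~\ref{thm:main}, with $\eta\to0$. Set
\[
\gamma:=\frac{\varepsilon}{100},\qquad m:=(1+10\gamma)r,\qquad\rho:=\frac mn,
\]
\[
\tau:=\frac{4\Lambda^2}{\gamma}+2\Lambda,\qquad\sigma:=(1-4\gamma)^2\Big(1+\frac\tau m\Big)\rho^2 .
\]
The total mass of $V:=V(G)$ is $m$, which tends to infinity. Local density forces $\lceil n/r\rceil\ge1/\eta$, so $\rho\to0$. Our goal is the following statement.

\begin{proposition}\label{prop:clique}
For each graph in the sequence, choose any $s:E(G)\to\{-1,1\}$. Then, for all sufficiently late members of the sequence, there is a random clique $S$ satisfying \eqref{eq:signs}.
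\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, there is a sequence of counterexamples with $\eta\to0$. By Lemma~\ref{lem:signs}, each has a function $s$ for which \eqref{eq:signs} cannot be satisfied. This contradicts Proposition~\ref{prop:clique}.
\end{proof}

From now on $s$ is fixed, and an edge is \emph{positive} or \emph{negative} according to its sign. We construct a random clique $U$, then retention probabilities for its vertices, and finally the clique $S\subseteq U$.

\subsection{Step I: A local random clique}
Let $H(x,y)=1$ if $xy\notin E(G)$, including when $x=y$, and let $H(x,y)=0$ otherwise. The degree condition gives $\|H\|\le2\Lambda$. Put $\theta:=\eta^{1/4}$, and call a pair $(x,y)$ \emph{heavy} if $H^2(x,y)>\theta$.

\begin{lemma}\label{lem:heavy}
The indicator kernel of the heavy pairs is negligible, and $H^2$ is thin.
\end{lemma}

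\begin{proof}
Fix $x$, and let $A$ be the set of $y$ for which $(x,y)$ is heavy. Its mass is at most $4\Lambda^2/\theta$. Choose a set $A'$ of at least $n/r$ vertices and of mass $O(1/\theta)$ that contains $A$ and every $z$ with $H(x,z)=1$. By local density,
\[
\theta\rho|A|\le\int_AH^2(x,y)\,dy\le\int_{A'}\int_{A'}H(z,y)\,dz\,dy\le\eta(\rho|A'|)^2=O(\theta^2).
\]
Thus $\rho|A|=O(\theta)$. Splitting $H^2$ into its heavy and non-heavy entries shows that it is thin.
\end{proof}

An edge of $G$ is \emph{bad} if it is heavy, and \emph{good} otherwise. Let $L$ be $H$ plus the indicator of the bad edges, so that the unlinked pairs are exactly the good edges. Then $L-H$ is bounded and negligible, and $\|L\|\le3\Lambda$. It follows that $L^2-H^2$ is flat, as is $L^j$ for each fixed $j\ge3$. For every fixed $k$, the kernel in Lemma~\ref{lem:local} therefore satisfies
\begin{equation}\label{eq:Sigma}
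\Sigma(x,y)=o(1)\qquad\text{whenever $(x,y)$ is not heavy.}
\end{equation}

\begin{lemma}\label{lem:U}
There are a constant $k$, independent labels making each vertex active with probability $O(\rho)$, and a clique $U\subseteq\Pi$ of $G$, such that each event $\{x\in U\}$ is $k$-local at $x$ and the following hold.
\begin{enumerate}[label=$(U_\arabic*)$]
\item $\Prob(x\in U)=\rho$ for every vertex $x$.
\item $\Prob(x,y\in U)=(1+o(1))\rho^2$ for every good edge $xy$.
\item $U$ contains no negative bad edge, and it contains each positive bad edge with probability at least $3\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha:=1/(6\Lambda)$ and $t:=\lceil30\Lambda\rceil$. We run rounds $i=1,\dots,t$. A vertex $x$ is \emph{free} in round $i$ if it is not linked to any vertex chosen in an earlier round. Let $q_i(x)$ be the probability of this event. Independently of everything else, declare $x$ \emph{open} in round $i$ with probability $\alpha\rho/q_i(x)$. A vertex is \emph{chosen} in round $i$ if it is both free and open, which has probability exactly $\alpha\rho$. Since each vertex is linked to itself, it is chosen at most once.

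By induction on $i$, we have $q_i(x)=\Omega(1)$. Indeed, the opening probabilities in earlier rounds are then $O(\rho)$, and $x$ is linked to $O(1/\rho)$ vertices. So with probability $\Omega(1)$, none of these vertices has yet been open. In particular, the process is well defined. Another induction shows that being free in round $i$ is $i$-local at $x$.

For distinct $x,y$, the probability that both are chosen in round $i$ is $O(\rho^2)$. If $(x,y)$ is not heavy, Lemma~\ref{lem:local}(i) and \eqref{eq:Sigma} show that it is $(\alpha^2+o(1))\rho^2$. Let $U_1$ consist of the chosen vertices that are not linked to another vertex chosen in the same round. No two vertices of $U_1$ are linked. By Lemma~\ref{lem:heavy} and a union bound,
\[
\Prob(x\in U_1)\ge t\alpha\rho\big(1-\alpha\|L\|-o(1)\big)\ge(5/2-o(1))\rho .
\]

We next insert the positive bad edges. In an additional round $0$, open every vertex independently with probability $2\rho$. Let $P$ be the set of endpoints of positive bad edges that have both ends open in round $0$. Since $L-H$ is negligible, a given vertex belongs to $P$ with probability $o(\rho)$, and is linked to a vertex of $P$ with probability $o(1)$. Let $P'$ consist of those $x\in P$ for which every other vertex of $P$ linked to $x$ is joined to $x$ by a positive bad edge.

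Suppose that both ends of a positive bad edge $xy$ are open in round $0$. They both belong to $P'$ unless a third vertex $z\in P$ is linked to one of them. In that case $z$ is open in round $0$, and it is joined by a bad edge to $x$, to $y$, or to a fourth vertex open in round $0$. A union bound shows that such a $z$ exists with probability $o(1)$. Hence $\Prob(x,y\in P')\ge(4-o(1))\rho^2$.

Let $U_2$ consist of the vertices of $U_1$ that are not linked to any vertex of $P$. It is disjoint from $P$, and $\Prob(x\in U_2)\ge2\rho$ because $P$ and $U_1$ are independent. Form $U$ by taking all of $P'$ and keeping each $x\in U_2$ according to an independent coin, whose bias is chosen so that $\Prob(x\in U)=\rho$. Then $U$ is a clique satisfying $(U_1)$ and $(U_3)$.

Give a vertex label $0$ if it is never open. Otherwise let its label record its coin and the rounds in which it is open. The event $\{x\in U\}$ is then $(t+2)$-local at $x$. Finally, $(U_2)$ follows from Lemma~\ref{lem:local}(ii) and \eqref{eq:Sigma}.
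\end{proof}

\subsection{Step II: Vertex weights on the random clique}
The errors in $(U_2)$ are individually small, but their integral at a vertex may be large. We now make that integral small as well. This is the only step that uses $\lambda(G)$.

\begin{lemma}\label{lem:weights}
There are random weights $(\pi_x)_{x\in V}$, equal to zero outside $U$ and lying in $[1-7\gamma,1-\gamma]$ on $U$, such that
\[
\E[\pi_x\pi_y]=\sigma+\rho^2\mathcal E(x,y)\qquad\text{for every good edge }xy,
\]
where $\mathcal E$ is a symmetric kernel with $\|\mathcal E\|=o(1)$ and $|\mathcal E|_\infty=o(1)$.
\end{lemma}

\begin{proof}
Put $u_x:=\one_{x\in U}/\rho$ and $C(x,y):=\Cov(u_x,u_y)$. Then $C\succeq0$. Since $U$ is a clique and $\E u_x=1$, we have $C=I-H+X$, where $X$ is supported on the edges of $G$. Lemma~\ref{lem:local}(iii) gives $\|X\|=O(1)$. Two distinct vertices are both active with probability $O(\rho^2)$, so $|X|_\infty=O(1)$. By $(U_2)$ and Lemma~\ref{lem:heavy}, $X$ is thin.

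Let $J$ be the constant kernel $1/m$. It is flat, and it is the orthogonal projection onto the constant functions. Given $f\in L^2(V)$, let $a$ and $b$ be the $L^2$-norms of $f-Jf$ and $Jf$. Since $\rho\lambda(G)\le1-2\gamma$ and $\|H\|\le2\Lambda$,
\[
\langle f,Hf\rangle\le(1-2\gamma)a^2+4\Lambda ab+2\Lambda b^2\le(1-\gamma)a^2+\tau b^2 .
\]
Thus $T:=I-H+\tau J\succeq\gamma I$. Let $B$ and $F$ be the kernels supplied by Lemma~\ref{lem:key}, and define
\[
Z_x:=\int B(x,z)(u_z-1)\,dz=\sum_{z\in U}B(x,z)-\int B(x,z)\,dz .
\]
We have $\E Z_x^2=(BCB^{\top})(x,x)=o(1)$. Replacing $U$ by another set $U'$ changes $Z_x$ by at most $|B|_\infty|U\triangle U'|$. Lemma~\ref{lem:local}(iv) therefore gives
\begin{equation}\label{eq:Zsmall}
\E Z_x^2=o(1),\quad\text{even after conditioning on the labels of any $O(1)$ vertices.}
\end{equation}
Let $\psi(z)$ be the point of $[-\gamma,\gamma]$ nearest to $z$, and set
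\[
Y^0_x:=u_x(1+Z_x),\qquad Y_x:=u_x(1+\psi(Z_x)).
\]
We first find the covariance of $Y^0$, and then show that the truncation hardly affects it.

\begin{claim}\label{claim:linear}
The kernel $\Cov(Y^0_x,Y^0_y)$ differs from $(I+B)C(I+B)^{\top}$ by a negligible kernel.
\end{claim}

\begin{poc}
Write $Y_x^0=u_x+Z_x+R_x$, where $R_x:=(u_x-1)Z_x$. The covariance kernel of $u+Z$ is exactly $(I+B)C(I+B)^{\top}$. The kernel
\[
\Cov(R_x,u_y)=\int B(x,z)\,\kappa(u_x,u_z,u_y)\,dz
\]
has norm $O(|B|_\infty)$, by Lemma~\ref{lem:local}(iii) and the symmetry of cumulants. Multiplying it by $B^{\top}$ shows that $\Cov(R_x,Z_y)$ is also negligible. Finally,
\[
\Cov(R_x,R_y)=\kappa(u_x,Z_x,u_y,Z_y)+C(x,y)\,(BCB^{\top})(x,y)+(CB^{\top})(x,y)\,(BC)(x,y).
\]
The first term has norm $O(|B|_\infty^2)$, again by Lemma~\ref{lem:local}(iii). Each of the others is the entrywise product of a flat kernel and a kernel of norm $O(1)$, and so is negligible.
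\end{poc}

\begin{claim}\label{claim:truncation}
The kernel $\Cov(Y_x,Y_y)-\Cov(Y_x^0,Y_y^0)$ is negligible.
\end{claim}

\begin{poc}
This difference equals $\Cov(Y_x-Y_x^0,Y_y)+\Cov(Y_x^0,Y_y-Y_y^0)$. Put $\phi(z):=\psi(z)-z$. It suffices to show that
\[
Q(x,y):=\Cov\big(u_x\phi(Z_x),\,u_y\chi(Z_y)\big)
\]
is negligible whenever $\chi$ is $1$-Lipschitz and $\chi(0)=1$. The function $\phi$ is $1$-Lipschitz and vanishes on $[-\gamma,\gamma]$, so
\[
|\phi(a)|\le|a|,\qquad|\phi(a)-\phi(a')|\le\gamma^{-1}(|a|+|a'|)\,|a-a'|.
\]

We apply \eqref{eq:covid}. Let $\Pi^*$ be the set of vertices that are active in $\omega$ or in $\omega'$. Switching the label of $v$ between the two copies has no effect unless $v\in\Pi^*$, and then it changes $U$ only inside $N_v:=N_k(v,\Pi^*)$. Let
\[
M(x,z):=L(x,z)+|B(x,z)|+|B(z,x)|.
\]
This kernel is symmetric and bounded, and $M(x,x)\ge1$. For $v\in\Pi^*$, the two differences in the term for $v$ in \eqref{eq:covid} are at most
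\[
\frac{\one_{x\in\Pi^*}}{\gamma\rho}\big(|Z_x(\omega)|+|Z_x(\omega^{\{v\}})|\big)\sum_{z\in N_v}M(x,z)
\quad\text{and}\quad
\frac{\one_{y\in\Pi^*}}{\rho}\big(1+|Z_y(\omega^{<v})|\big)\sum_{z\in N_v}M(y,z)
\]
in absolute value. Here the diagonal of $M$ accounts for a change in $u_x$ or $u_y$.

Every vertex of $N_v$ is joined to $v$ by a walk of length exactly $k$ inside $\Pi^*$. So the product of the two sums and the two indicators is at most
\[
\sum\ \one_{\{x_0,\dots,x_{2k+2}\}\subseteq\Pi^*}\prod_{i=1}^{2k+2}M(x_{i-1},x_i),
\]
where the sum is over all sequences with $x_0=x$, $x_{k+1}=v$ and $x_{2k+2}=y$. Fix one such sequence and condition on both labels of each of its vertices. Each of $\omega$, $\omega^{\{v\}}$ and $\omega^{<v}$ then has the original distribution, with $O(1)$ labels prescribed. By \eqref{eq:Zsmall} and the Cauchy--Schwarz inequality, the product of the two factors involving $Z$ has conditional expectation $o(1)$. Summing over $v$, we get
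\[
|Q(x,y)|\le o(1)\sum_{x_1,\dots,x_{2k+1}}\rho^{|\{x_0,\dots,x_{2k+2}\}|-2}\prod_{i=1}^{2k+2}M(x_{i-1},x_i).
\]
Integrate over $y$ or over $x$, and apply Lemma~\ref{lem:tree} to a path. This gives $\|Q\|=o(1)$.
\end{poc}

It remains to supply the covariance $F$. As $F\succeq0$, there is a centred Gaussian vector $(\Gamma_x)_{x\in V}$, independent of the labels, with $\E[\Gamma_x\Gamma_y]=F(x,y)$. The variables $g_x:=\gamma\sin(\Gamma_x/\gamma)$ have mean zero and lie in $[-\gamma,\gamma]$. Since $F$ is flat,
\[
\E[g_xg_y]=\gamma^2\exp\Big(-\frac{F(x,x)+F(y,y)}{2\gamma^2}\Big)\sinh\Big(\frac{F(x,y)}{\gamma^2}\Big)=(1+o(1))F(x,y).
\]

We have $u_x\le\one_{x\in\Pi}/\rho$. Conditioning on the label of $x$, or on the labels of $x$ and $y$, and using \eqref{eq:Zsmall} gives
\begin{equation}\label{eq:pointwise}
\beta_x:=\E Y_x=1+o(1),\qquad \E[Y_xY_y]=\E[u_xu_y]+o(1)\quad\text{for }x\ne y .
\end{equation}
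Put $w_x:=Y_x(1+g_x)/\beta_x$. By independence,
\[
\E[w_xw_y]=\Big(1+\frac{\Cov(Y_x,Y_y)}{\beta_x\beta_y}\Big)\big(1+(1+o(1))F(x,y)\big).
\]
By Claims~\ref{claim:linear} and~\ref{claim:truncation}, the covariance kernel of $Y$ equals $(I+B)C(I+B)^{\top}$ up to a negligible kernel. In particular its norm is $O(1)$, so its entrywise product with $F$ is negligible. By the choice of $B$ and $F$, the kernel $\E[w_xw_y]-1-T(x,y)$ is therefore negligible. On a good edge we have $T(x,y)=\tau/m$, and this kernel is $o(1)$ there by \eqref{eq:pointwise} and $(U_2)$.

Finally set $\pi_x:=(1-4\gamma)\rho w_x$, and take $\mathcal E$ to be zero outside the good edges. For $x\in U$ we have
\[
\pi_x=(1-4\gamma)(1+\psi(Z_x))(1+g_x)/\beta_x\in[1-7\gamma,1-\gamma],
\]
so these weights have all the stated properties.
\end{proof}

\subsection{Step III: Correcting the edge probabilities}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
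Let $U$, $\pi$ and $\mathcal E$ be as in Lemmas~\ref{lem:U} and~\ref{lem:weights}. On good edges define
\[
D(x,y):=\frac4{\gamma^2}\big(|\mathcal E(x,y)|+m^{-3/2}\big),
\]
and put $D(x,y):=0$ elsewhere. As $V$ has mass $m$, both $|D|_\infty$ and $\|D\|$ are $o(1)$.

Given $U$ and $\pi$, mark each edge $xy$ inside $U$ independently with probability $D(x,y)$. Let $\mathcal M$ be the matching formed by the marked edges that meet no other marked edge. Three distinct vertices lie in $U$ with probability $O(\rho^3)$. Hence, by $(U_2)$, every good edge $xy$ satisfies
\[
\Prob(xy\in\mathcal M)\ge D(x,y)\big(\Prob(x,y\in U)-O(\rho^2\|D\|)\big)\ge\tfrac12\rho^2D(x,y).
\]

Now choose $S\subseteq U$ as follows. Each $x\in U$ is included with probability $\pi_x$. The two ends of an edge $xy\in\mathcal M$ are included together with probability $\pi_x\pi_y+s(xy)\gamma^2$. This is possible because all four outcomes would have probability at least $\gamma^2$ under independent choices. The choices for different edges of $\mathcal M$ and for the unmatched vertices are independent. For a good edge $xy$ we obtain
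\[
\Prob(x,y\in S)=\sigma+\rho^2\mathcal E(x,y)+s(xy)\gamma^2\,\Prob(xy\in\mathcal M),
\]
and therefore
\begin{equation}\label{eq:margin}
s(xy)\big(\Prob(x,y\in S)-\sigma\big)\ge\rho^2m^{-3/2}.
\end{equation}
Bad edges also satisfy \eqref{eq:margin}. Indeed, $\rho^2/2\le\sigma\le\rho^2$. By $(U_3)$, a negative bad edge never lies in $S$, while a positive one does so with probability at least $3(1-7\gamma)^2\rho^2\ge2\rho^2$.

It remains to discard the outcomes with $|S|<r$. The variable $|U|=\int u_x\,dx$ has mean $m$, and its second and fourth cumulants are $O(m)$ by Lemma~\ref{lem:local}(iii). Thus $\E(|U|-m)^4=O(m^2)$. By Lemma~\ref{lem:local}(iv), this bound survives conditioning on the labels of $x$ and $y$. Markov's inequality gives
\[
\Prob\big(x,y\in U,\ |U|<(1-\gamma)m\big)=O(\rho^2m^{-2}).
\]
If $|U|\ge(1-\gamma)m$, then $r\le(1-8\gamma)|U|$, as $\gamma<1/100$. Given $U$, $\pi$ and $\mathcal M$, the size of $S$ is a sum of at most $|U|$ independent variables in $[0,2]$, with mean at least $(1-7\gamma)|U|$. By Hoeffding's inequality, it is then less than $r$ with probability $e^{-\Omega(m)}$. Altogether,
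\[
\Prob(x,y\in S,\ |S|<r)=O(\rho^2m^{-2}).
\]
This is eventually smaller than the margin in \eqref{eq:margin}, and \eqref{eq:signs} follows.
\end{proof}

\section{Extremal constructions and the perturbed threshold}\label{sec:low}

In this section we use ordinary matrices and Euclidean norms, and asymptotic notation refers to $n\to\infty$. Put $\bar A_G:=\one\one^{\top}-A_G$. On vectors of sum zero its quadratic form agrees with that of $-A_G$. Bounding the two forms by row sums gives
\begin{equation}\label{eq:trivial}
\lambda(G)\le\min\{\Delta(G),\,n-\delta(G)\}.
\end{equation}

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(i) Suppose that the weights $w_Q$ form a fractional $K_r$-decomposition of an $n$-vertex graph $G'$. For every unit vector $f$,
\[
0\le\sum_Qw_Q\Big(\sum_{x\in Q}f_x\Big)^2=f^{\top}A_{G'}f+\sum_x\frac{d_{G'}(x)}{r-1}f_x^2 .
\]
Hence $\lambda(G')\le n/(r-1)$, which proves the first assertion. If a packing of $G$ misses $h$ edges, take $G'$ to be the spanning subgraph that it covers. The Frobenius norm of $A_G-A_{G'}$ is $\sqrt{2h}$, so $\lambda(G)\le n/(r-1)+\sqrt{2h}$.

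(ii) Put $a:=(k+\frac12)/r$ and $c:=1-1/(7k)$. Split $n$ vertices into parts $V_1$ and $V_2$, with $|V_1|=\lfloor an\rfloor$. Starting from $K_n$, delete each edge inside $V_i$ independently with probability $cn/(r|V_i|)$. Both deletion probabilities are at most $1/(k+\frac12)$ for large $n$. By Chernoff's inequality and a union bound, with high probability the resulting graph $G$ is $(r,1/k)$-dense and has all degrees $(1-c/r+o(1))n$. In particular, it has the required minimum degree.

Suppose that $G$ has a fractional $K_r$-decomposition. Choose a clique $Q$ with probability proportional to its weight, and let $N:=|Q\cap V_1|$. Each edge lies in $Q$ with probability $\binom r2/e(G)$, and all edges between the parts are present. Thus
\[
\E N=k+\tfrac12+o(1),\qquad\E[N(r-N)]=\frac{r(r-1)a(1-a)}{1-c/r}+o(1).
\]
It follows that
\[
\Var N=r^2a(1-a)\frac{1-c}{r-c}+o(1)\le\big(k+\tfrac12\big)(1-c)+o(1)\le\tfrac3{14}+o(1).
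\]
But an integer-valued variable with this mean has variance at least $1/4-o(1)$, a contradiction. For point processes, this obstruction is known as Yamada's condition~\cite{Yam}.
\end{proof}

\subsection{Consequences of the spectral criterion}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Part (i) follows from \eqref{eq:trivial} and Theorem~\ref{thm:main} with $\Lambda=1$. For (ii), take $\eta\le1$ from Theorem~\ref{thm:main} with $\varepsilon=1/2$, and put $c:=\eta/(3\Lambda)$. We only need to check local density. Let $|S|\ge n/r$ and $f:=\one_S-\frac{|S|}n\one$. Then
\[
\one_S^{\top}\bar A_G\one_S\le f^{\top}\bar A_Gf+\frac{2|S|}n\one_S^{\top}\bar A_G\one\le\frac{cn}r|S|+\frac{2\Lambda}r|S|^2\le\eta|S|^2 .
\]
So $G$ is $(r,\eta)$-dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perturbed}]
Take $\eta$ from Theorem~\ref{thm:main} with parameters $\Lambda$ and $\varepsilon/2$, and let $C_0:=2/\eta+2/\varepsilon$. The matrix $A_G-\E A_G$ has independent, bounded, centred entries above the diagonal. The expected trace of its fourth power is $O(n^3)$, so with high probability its operator norm is $o(n)$. Off the diagonal, $\E\bar A_G$ equals $(1-p)\bar A_{G_0}$. Hence with high probability
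\[
\lambda(G)=(1-p)\lambda(G_0)+o(n).
\]
Since $(1+\varepsilon)/r>1/(r-1)$, part (ii) follows from Proposition~\ref{prop:lower}(i).

In part (i) we get $\lambda(G)\le(1-\varepsilon/2)n/r$. Moreover, $(1-p)\Lambda\ell<\Lambda/r$ and $1-p\le1/C_0<\eta/2$. By Chernoff's inequality and union bounds, with high probability $\delta(G)\ge(1-\Lambda/r)n$ and $G$ is $(r,\eta)$-dense. Now apply Theorems~\ref{thm:main} and~\ref{thm:HR}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pd}]
Put $\ell:=\min\{d,1-d\}$. Take $\Lambda=1$ if $d\ge1/2$, and $\Lambda=1/d$ otherwise. By \eqref{eq:trivial}, every $dn$-regular graph has $\lambda\le\ell n$, so Theorem~\ref{thm:perturbed}(i) gives the upper bound on $p_{d,r}$.

For the lower bound we use the same graphs as~\cite{CLWY}. If $d\le1/2$, take a bipartite $dn$-regular graph. If $d>1/2$, take the join of two $(d-\frac12)n$-regular graphs on $n/2$ vertices. In both cases, the vector that is $1$ on one half and $-1$ on the other has eigenvalue $-\ell n$, so Theorem~\ref{thm:perturbed}(ii) applies. For $d\ge1/2$ the constant $C_0$ does not depend on $d$, which gives the last assertion.
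\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Our results are asymptotic in $r$, and they do not determine the $K_r$-decomposition threshold for any $r\ge4$. They do show where the failure of Conjecture~\ref{conj:folk} by a constant factor must come from. For large $r$, a graph with $\delta(G)\ge(1-\frac{1-\varepsilon}r)n$ and no fractional $K_r$-decomposition has a set of $\lceil n/r\rceil$ vertices that misses a proportion $\Omega_\varepsilon(1)$ of its pairs, provided that $n$ is large. This follows from Corollary~\ref{cor:degree}(i) by averaging over subsets. Our proof gives a very poor dependence of $\eta$ on $\varepsilon$, while Proposition~\ref{prop:lower}(ii) only forces $\eta=O(\varepsilon)$.

We suspect that for $d\ge1/2$, the variance obstruction from Section~\ref{sec:low} gives the exact threshold for every $r$. Write $\{t\}$ for the fractional part of $t$.

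\begin{conjecture}
Let $r\ge3$, $1/2\le d<1$ and $0\le p\le1$, and put $q:=d+(1-d)p$. Suppose that
\[
r(r-1)a(1-a)<q\big(r^2a(1-a)-\{ra\}(1-\{ra\})\big)\qquad\text{for all }1-d<a\le\tfrac12\text{ and for }a=\tfrac12 .
\]
Then for every $dn$-regular graph $G_d$, with high probability $G_d\cup G(n,p)$ has a near-perfect $K_r$-packing.
\end{conjecture}

For $r=3$ this follows from~\cite{DP}. For $r=4$ and $p=0$ it predicts the threshold $6-3\sqrt3$.

Finally, we have obtained only fractional decompositions and near-perfect packings. It is natural to ask whether every large $K_r$-divisible graph satisfying the hypotheses of Theorem~\ref{thm:main} has an exact $K_r$-decomposition.

\end{document}
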